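\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\uvec}{\mathbf{u}}
\newcommand{\vvec}{\mathbf{v}}
\newcommand{\calP}{\mathcal{P}}

\title{A Simple Logarithmic Approximation for Clustering\\ via the Entropy Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Entropy impurity of a non-negative vector is its $\ell_1$ norm times the
Shannon entropy of its normalization. We consider the problem of splitting $n$
vectors of $\N^k$ into $L$ groups so that the impurities of the group sums add
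up to as little as possible. Cicalese and Laber obtained a polynomial time
$O(\log^2(\min\{k,L\}))$-approximation for this problem.

We give a short, self-contained proof of their theorem, with the stronger ratio
$11+10\log_2(\min\{k,L\})$. The algorithm consists of polynomially many shortest
path computations and treats the cases $k\le L$ and $k>L$ alike. Its analysis
uses only basic properties of entropy.
\end{abstract}

\section{Introduction}

Many data sets consist of frequency counts, such as the occurrences of a word in
different classes of documents. A natural way to judge a cluster of such data is
to add up its counts and measure how far the total is from being concentrated on
one class. The measure studied here is the Entropy impurity, defined for a
non-negative vector $\vvec=(v_1,\dots,v_k)$ by
\[
I_{Ent}(\vvec)=\sum_{j=1}^k v_j\log\frac{\|\vvec\|_1}{v_j}.
\]
Logarithms are in base $2$, and terms with $v_j=0$ are zero.

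\medskip
\noindent{\bf Problem Description.}
The input is a collection $V$ of $n$ non-null vectors in $\N^k$, written in
binary, and an integer $L\ge2$. We look for a partition
$\calP=(V_1,\dots,V_L)$ of $V$ that minimizes
\[
I(\calP)=\sum_{\ell=1}^L I_{Ent}\bigg(\sum_{\vvec\in V_\ell}\vvec\bigg).
\]
This is the {\sc Partition with Minimum Weighted Impurity Problem}
({\sc PMWIP}) of \cite{CL18}, for the measure $I_{Ent}$.

\medskip
\noindent{\bf Our Results and Techniques.}
The main theorem of Cicalese and Laber \cite{CL18} is that this problem has a
polynomial time $O(\log^2(\min\{k,L\}))$-approximation algorithm. We give a
simpler proof, which also improves the ratio to $O(\log(\min\{k,L\}))$
(Theorem~\ref{thm:main}).

The proof in \cite{CL18} first reduces the dimension to at most $L$. It then
applies exchange arguments to obtain a structured partition, and searches for
such a partition with a pseudo-polynomial dynamic program, built on an exact
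algorithm for $k=2$. A pruning step finally makes the search polynomial.

We avoid these steps by choosing \emph{centers} instead of groups. A center
records only a coordinate and, up to a factor of two, the fraction of mass
expected outside that coordinate. There are polynomially many centers, and the
cost of assigning a vector to a center does not depend on the other vectors.
The optimal partition yields an assignment whose cost is $O(1)$ times its
impurity. Conversely, a variant of Fano's inequality turns any assignment into a
partition, losing a single factor $O(\log(\min\{k,L\}))$. Finally, once one center
has been guessed, an assignment within a factor of $2$ of the cheapest is given
by a shortest path.

\medskip
\noindent{\bf Related Work.}
For $k=2$ the problem was solved exactly by Kurkoski and Yagi \cite{KY14}, and for
$L=2$ constant approximations were given by Laber, Molinaro and Mello Pereira
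\cite{LMP18}. The general problem is APX-hard \cite{CL18b}. Chaudhuri and
McGregor \cite{CM08} obtained an $O(\log n)$-approximation for clustering
distributions under the Kullback--Leibler divergence. Their objective subtracts
the entropies of the input points from the impurity, and our guarantee does not
carry over to it. The bound of \cite{CL18} also appears in the conference paper
of Cicalese, Laber and Murtinho \cite{CLM19}. It is the best previous guarantee
known to us that depends only on $k$ and $L$ and holds for all inputs.

Nguyen, Le and Nguyen \cite{NLN22} bound the impurity by Fano's inequality and
obtain a $\log^2 k$-approximation by elementary means. Their guarantee needs an
additional condition on the instance, and for $k>L$ their algorithm enumerates
$\binom{k}{L}$ sets of coordinates. Our Lemma~\ref{lem:fano} follows the textbook
proof of Fano's inequality \cite{CT06}, with one more step that replaces $\log k$
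by $\log L$.

Several other ingredients have earlier sources. From \cite{CL18} we take the
description of a group by its dominant coordinate and by the ratio of its total
mass to its non-dominant mass, the lower bound (\ref{eq:lower}), and the idea of
sending all misplaced vectors to one group of small ratio (Lemma~11 there).
Viewing impurity minimization as a choice of centers under a cross-entropy cost
is standard; see, e.g., \cite{Chou91,DMK03}. Our shortest path computation adapts
the dynamic programming approach to facility location on a line with unimodal
costs \cite{HLT97,CX26}. Apart from the textbook facts listed in the next
section, everything we use is proved below.

\section{Preliminaries}

We write $\OPT$ for the minimum impurity and $[r]$ for $\{1,\dots,r\}$, and we set
\[
m=\min\{k,L\},\qquad N=\sum_{\vvec\in V}\|\vvec\|_1 .
\]
For a vector $\vvec$, we let $\dom(\vvec)$ be the index of a largest coordinate,
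with ties broken arbitrarily. Note that
\begin{equation}\label{eq:half}
v_j\le \|\vvec\|_1/2\qquad\text{for every } j\ne\dom(\vvec).
\end{equation}

We use the following facts about the Shannon entropy $H$ \cite[Chapter~2]{CT06}:
the chain rule holds; conditioning does not increase entropy; a variable with at
most $r$ values has entropy at most $\log r$; and, for $x\in[0,1]$ and
$q\in(0,1)$, Gibbs' inequality gives
$H(x,1-x)\le x\log\frac1q+(1-x)\log\frac1{1-q}$.

\begin{prop}\label{prop:gibbs}
For every $x\in[0,1]$ and $t\ge1$ we have $H(x,1-x)\le tx+2^{1-t}$.
\end{prop}
\begin{proof}
Apply Gibbs' inequality with $q=2^{-t}$. We have $\log\frac1{1-q}\le2q$ on
$[0,1/2]$, because the left side is convex and equality holds at both endpoints.
\end{proof}

Throughout, $(Y,X)$ is a random pair in $V\times[k]$ with
$\Pr[Y=\vvec,X=j]=v_j/N$, where repeated vectors count as distinct members of
$V$. If $Z$ identifies the group of a partition $\calP$ that contains $Y$, then
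by the definition of conditional entropy
\begin{equation}\label{eq:cond}
I(\calP)=N\cdot H(X\mid Z).
\end{equation}
In particular, splitting a group never increases the impurity. So we may assume
that $L\le n$, and it is enough to produce \emph{at most} $L$ groups.

The optimum is zero exactly when every vector has a single non-zero coordinate
and at most $L$ coordinates occur in this way. Grouping the vectors by
coordinate is then optimal. From now on we assume $\OPT>0$, which implies
$m\ge2$.

\section{A Fano inequality for high dimensional vectors}

Fano's inequality charges $\log k$ for each wrong guess of $X$. The next lemma
shows that $\log m$ suffices, provided that we also pay the optimal impurity once.
This is why we need no dimension reduction.

\begin{lemma}\label{lem:fano}
Let $Z$ be a function of $Y$, and let $g(Z)\in[k]$ be a function of $Z$. Let $E$
be the indicator of the event $X\ne g(Z)$, and let $p=\Pr[E=1]$. Then
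\[
H(X\mid Z)\le H(E\mid Z)+p\log m+\OPT/N .
\]
\end{lemma}
\begin{proof}
If $p=0$ the left side is zero, so assume $p>0$. The pair $(X,Z)$ determines $E$,
and $Z$ determines $X$ when $E=0$. Hence, by the chain rule,
\[
H(X\mid Z)=H(E\mid Z)+p\,H(X\mid Z,E=1)\le H(E\mid Z)+p\,H(X\mid E=1).
\]
If $m=k$ we are done, since $H(X\mid E=1)\le\log k$. If $m=L$, let $Z^*\in[L]$ be
the group of $Y$ in an optimal partition. Then
\begin{align*}
p\,H(X\mid E=1)&\le p\,H(Z^*\mid E=1)+p\,H(X\mid Z^*,E=1)\\
&\le p\log L+H(X\mid Z^*,E)\\
&\le p\log L+H(X\mid Z^*),
\end{align*}
and the last term equals $\OPT/N$ by (\ref{eq:cond}).
\end{proof}

\section{An $O(\log(\min\{k,L\}))$-approximation for {\sc PMWIP} with $I_{Ent}$}

We first replace the impurity by the cost of an assignment to centers, and then
show how to find a cheap assignment.

\subsection{Our Tools}

Let $T=\lceil\log N\rceil+1$. A \emph{center} is a pair
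$z=(i,t)\in[k]\times[T]$, where $i$ is its \emph{coordinate} and $t$ is its
\emph{level}. It stands for a group with about a $2^{-t}$ fraction of its mass
outside coordinate $i$. Guided by Proposition~\ref{prop:gibbs}, we define
\[
\cost(\vvec,(i,t))=t\,(\|\vvec\|_1-v_i)+2^{1-t}\,\|\vvec\|_1 .
\]
This expression is convex in $t$ and additive in $\vvec$. Thus the total cost of
sending a group to a center is the cost of the sum of its vectors.

An \emph{assignment} $f$ maps each member of $V$ to a center. Its cost is
$\cost(f)=\sum_{\vvec\in V}\cost(\vvec,f(\vvec))$. It induces the partition
$\calP_f$ whose groups are the non-empty sets $f^{-1}(z)$. The next two lemmas
compare cost and impurity.

\begin{lemma}\label{lem:upper}
Every assignment $f$ satisfies $I(\calP_f)\le\OPT+(1+\log m)\,\cost(f)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:fano} with $Z=f(Y)$ and with $g(Z)$ the coordinate of $Z$.
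Consider a center $z=(i,t)$ used by $f$. Let $\uvec$ be the sum of the vectors
assigned to $z$, and put $s=\|\uvec\|_1$ and $c=s-u_i$. Then $\Pr[Z=z]=s/N$ and
$\Pr[E=1\mid Z=z]=c/s$. Proposition~\ref{prop:gibbs} and the fact that $t\ge1$
give, respectively,
\[
s\,H(E\mid Z=z)\le tc+2^{1-t}s=\cost(\uvec,z)
\qquad\text{and}\qquad c\le\cost(\uvec,z).
\]
Summing over $z$, we get $N\,H(E\mid Z)\le\cost(f)$ and $Np\le\cost(f)$. The claim
follows from Lemma~\ref{lem:fano} and (\ref{eq:cond}).
\end{proof}

\begin{lemma}\label{lem:lower}
There is an assignment that uses at most $L$ centers and costs at most $5\,\OPT$.
\end{lemma}
\begin{proof}
We choose one center for each group of an optimal partition. Let $\uvec$ be the
sum of the group, and put $i=\dom(\uvec)$, $s=\|\uvec\|_1$ and $c=s-u_i$.

Suppose that $c>0$. Every $j\ne i$ has $u_j\le c$ and, by (\ref{eq:half}),
$u_j\le s/2$. Keeping only these terms of $I_{Ent}(\uvec)$ we obtain
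\begin{equation}\label{eq:lower}
I_{Ent}(\uvec)\ge c\,\max\{1,\log(s/c)\}.
\end{equation}
Send the group to $(i,t)$ with $t=\lceil\log(s/c)\rceil$. This level is in $[T]$
because $1\le c<s\le N$. The group costs
\[
tc+2^{1-t}s\le c\log(s/c)+c+2c\le4\,I_{Ent}(\uvec).
\]

If $c=0$, send the group to $(i,T)$, at cost $2^{1-T}s\le s/N$. Together, such
groups cost at most $1$.

The total is therefore at most $4\,\OPT+1$. Since $\OPT>0$, some group has
$c\ge1$, and (\ref{eq:lower}) shows that $\OPT\ge1$.
\end{proof}

\subsection{The approximation algorithm}

Order the centers lexicographically, first by coordinate and then by level. Add
two dummy elements, $\bot$ before all centers and $\top$ after them, with
$\cost(\vvec,\bot)=\cost(\vvec,\top)=\infty$. For $\vvec\in V$, let $\home(\vvec)$
be a cheapest center for $\vvec$ among those with coordinate $\dom(\vvec)$.

The algorithm guesses one center $h$, the \emph{hub}, and selects at most $L-1$
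further centers. Each vector may go to the hub or to one of the two selected
centers that surround its home.

Formally, let $G_h$ be the acyclic digraph whose vertices are the centers,
$\bot$ and $\top$, with an arc $(a,b)$ for every $a<b$. This arc \emph{covers} the
vectors $\vvec$ with $a\le\home(\vvec)<b$, and its weight is
\[
w_h(a,b)=\sum_{\vvec\text{ covered by }(a,b)}
\min\{\cost(\vvec,a),\ \cost(\vvec,b),\ \cost(\vvec,h)\}.
\]
On a path from $\bot$ to $\top$, each vector is covered by exactly one arc
$(a,b)$. Sending the vector to the cheapest of $a$, $b$ and $h$, which is never a
dummy, defines an assignment whose cost is the weight of the path. A path with at
most $L$ arcs has at most $L-1$ inner vertices, so its assignment uses at most
$L$ centers.

\begin{algorithm}[ht]
\caption{($V$: collection of vectors in $\N^k$; $L$: integer)}
\label{alg:main}
\begin{algorithmic}[1]
\For{every center $h$}
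\State Find a lightest path from $\bot$ to $\top$ in $G_h$ among those with at most $L$ arcs
\EndFor
\State Let $f$ be the assignment defined by the lightest of these paths
\State \Return $\calP_f$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:path}
The assignment $f$ found by Algorithm~\ref{alg:main} satisfies
$\cost(f)\le2\,\cost(f^*)$ for every assignment $f^*$ that uses at most $L$
centers.
\end{lemma}
\begin{proof}
Let $S$ be the set of centers used by $f^*$, and let $h\in S$ have the minimum
level, say $t_0$. Consider the path in $G_h$ from $\bot$ to $\top$ whose inner
vertices are $S\setminus\{h\}$. It has $|S|\le L$ arcs. Fix $\vvec\in V$, let
$(a,b)$ be the arc of the path that covers it, and let $z=(j,t)=f^*(\vvec)$. It
suffices to show that one of $a$, $b$, $h$ costs at most $2\,\cost(\vvec,z)$ for
$\vvec$. This is clear if $z=h$, so assume that $z$ is on the path.

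\smallskip
\noindent{\em Case 1.} $j=\dom(\vvec)$.
Since $a$ and $b$ are consecutive on the path, either $z\le a\le\home(\vvec)$ or
$\home(\vvec)<b\le z$. So one of $a,b$ is a center with coordinate $j$ whose level
lies between those of $z$ and $\home(\vvec)$. By convexity in the level, it costs
at most $\max\{\cost(\vvec,z),\cost(\vvec,\home(\vvec))\}=\cost(\vvec,z)$.

\smallskip
\noindent{\em Case 2.} $j\ne\dom(\vvec)$.
The function $t\mapsto t+2^{1-t}$ is increasing on the positive integers, and
$t_0\le t$. Therefore
\[
\cost(\vvec,h)\le(t_0+2^{1-t_0})\|\vvec\|_1\le(t+2^{1-t})\|\vvec\|_1
\le2\,\cost(\vvec,z),
\]
where the last step uses $\|\vvec\|_1-v_j\ge\|\vvec\|_1/2$, which holds by
(\ref{eq:half}).
\end{proof}

Combining the lemmas gives our result.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is a polynomial time
$(11+10\log(\min\{k,L\}))$-approximation algorithm for {\sc PMWIP} with
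$I_{Ent}$. In particular, its ratio is $O(\log^2(\min\{k,L\}))$.
\end{theorem}
\begin{proof}
The partition $\calP_f$ has at most $L$ groups. By Lemmas~\ref{lem:lower}
and~\ref{lem:path} we have $\cost(f)\le10\,\OPT$, so Lemma~\ref{lem:upper} yields
\[
I(\calP_f)\le\OPT+10\,(1+\log m)\,\OPT=(11+10\log m)\,\OPT .
\]
As $m\ge2$, this ratio is at most $21\log m\le21\log^2m$.

The number of centers is $M=kT=O(k\log N)$, which is polynomial in the input
length. For each of the $M$ hubs, the arc weights take $O(nM^2)$ arithmetic
operations, and $L\le n$ rounds of the Bellman--Ford recurrence find the required
path in $O(LM^2)$ more. All finite costs and path weights are integer multiples
of $2^{1-T}$ and are at most $(T+1)N$. Hence the algorithm performs $O(nM^3)$
exact operations on numbers of $O(\log N)$ bits.
\end{proof}

\end{document}
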